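\documentclass[10pt]{amsart}

\usepackage{mathtools, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Powers averaging and the $C^*$-algebraic Tarski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kunnawalkam Elayavalli and Schafhauser that the reduced free group $C^*$-algebras are pairwise not elementarily equivalent. The proof integrates Powers' averaging estimate along a path of unitaries and uses neither strict comparison nor $KK$-theory. Separately, we prove their exponential rank estimate for unital, simple $C^*$-algebras with unique trace and strict comparison by a direct matrix argument.
\end{abstract}

\maketitle

\section{Introduction}

Tarski asked whether first-order logic can detect the rank of a non-abelian free group. Sela (\cite{Sela}) and Kharlampovich--Myasnikov (\cite{KM}) proved that it cannot. The same question makes sense for the reduced group $C^*$-algebras, where elementary equivalence means having isomorphic norm ultrapowers (see \cite{FHLRTVW}). Kunnawalkam Elayavalli and Schafhauser showed that here the rank can be detected. The purpose of this paper is to give a simpler proof of their theorem.

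\begin{theorem}[{\cite[Theorem~1.1]{KES}}]\label{thm:tarski}
For distinct $m, n \in \{0, 1, 2, \ldots, \infty\}$, the $C^*$-algebras $C^*_r(F_m)$ and $C^*_r(F_n)$ are not elementarily equivalent.
\end{theorem}

Let $A = C^*_r(F_n)$, let $U(A)$ be its unitary group, and let $U^0(A)$ be the component of the identity. It is classical that $U(A)/U^0(A) \cong \mathbb Z^n$ (see Theorem~\ref{thm:k1}). As explained in \cite{KES}, the obstacle to deducing Theorem~\ref{thm:tarski} is uniformity. An element of $U^0(A)$ is a product of exponentials, but a formula can mention only a fixed number of them.

In \cite{KES}, a uniform bound is obtained in $M_2(A)$. The argument starts from strict comparison for $A$ (\cite{AGKEP}) and passes to separable subextensions of the trace-kernel extension. It then applies the corona factorization property, the Elliott--Kucerovsky absorption theorem (\cite{EK}), and the Dadarlat--Eilers stable uniqueness theorem (\cite{DE}). Elliott, Li, and Niu have since computed the exponential length of many reduced free products, again by trace-kernel and $KK$-theoretic methods (\cite{ELN}). Gao and Kunnawalkam Elayavalli found a short proof of the weaker statement that the algebras $C^*_r(F_n)$ are pairwise non-isomorphic (\cite{GKE}).

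We obtain the uniformity directly from reduced words, by counting commutators in place of exponentials.

\begin{theorem}\label{thm:commutator}
Let $2 \leq n \leq \infty$ and $A = C^*_r(F_n)$. For every $u \in U^0(A)$ and $\epsilon > 0$, there are $\lambda \in \mathbb T$ and $x, y \in U(A)$ such that $\|u - \lambda xyx^*y^*\| < \epsilon$.
\end{theorem}

Theorem~\ref{thm:tarski} follows by writing down one sentence for each finite rank. The whole proof is in Sections~\ref{sec:prelim}--\ref{sec:tarski}. Beyond textbook facts, its only input is Theorem~\ref{thm:k1}, which is also used in \cite{KES}.

The bound in \cite{KES} is proved for a larger class of algebras, where it serves to compute $K_1$ of ultraproducts. We do not need this generality, but it too can be reached without $KK$-theory, as we show in the independent Section~\ref{sec:general}.

\begin{theorem}[{\cite[Theorem~1.2]{KES}}]\label{thm:general}
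Suppose $A$ is a unital, simple $C^*$-algebra with unique trace and strict comparison, and $u \in U(A)$ is trivial in $K_1(A)$. Then $u \oplus 1$ is a norm limit of products $e^{ih}e^{ik}$ with $h, k \in M_2(A)$ self-adjoint of norm at most $\pi$.
\end{theorem}

We close the introduction with the idea behind Theorem~\ref{thm:commutator} and its sources. Let $g$ be a unitary in the ultrapower of $A$ that plays ping-pong with $A$. Averaging over the powers of $g$ sends every trace-zero $h \in A$ to zero. Hence $h$ is a limit of elements $y - gyg^*$, which says that the path $e^{ith}g$ starts out tangent to the unitary orbit of $g$. The key observation is that $ug$ has the same averaging property for \emph{every} $u \in U(A)$. So the path is tangent to a unitary orbit at all times, and its distance from the orbit of $g$ has derivative zero. Thus $ug \approx wgw^*$ whenever $u$ is a product of exponentials of trace-zero elements, however many factors there are.

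The combinatorics and the averaging estimate are those of Powers (\cite{Powers}); averaging over the powers of one element appears, for example, in \cite{BCH}. Ping-pong projections in an ultrapower of $\mathcal B(\ell^2(\Gamma))$ are used by Ozawa in \cite{Ozawa}. The closest earlier result is due to Ravnanger (\cite{Ravnanger}), who used averaging and summation by parts to approximate trace-zero elements of selfless $C^*$-algebras by single \emph{additive} commutators. This is essentially the case $u = 1$ of Lemma~\ref{lem:tangent}. What we add is the passage to all $u$ and the integration along a path, which is in the spirit of Moser's method (\cite{Moser}).

\section{Preliminaries}\label{sec:prelim}

We identify elements of $F_n$ with their left translation operators on $\ell^2(F_n)$ and write $\tau$ for the canonical trace on $C^*_r(F_n)$. The symbol $\omega$ denotes a free ultrafilter on $\mathbb N$, and $A_\omega \supseteq A$ is the norm ultrapower of a $C^*$-algebra $A$.

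\subsection{Ultrapowers}\label{sec:ultrapowers}

In any ultrapower of a unital $C^*$-algebra $A$, each unitary is represented by a family of unitaries of $A$. Suprema and infima over the unitary group can therefore be computed coordinatewise, as in {\L}o\'s's theorem. So a sentence whose quantifiers range over unitaries has the same value on $A$ as on its ultrapowers, and hence the same value on elementarily equivalent algebras.

\subsection{The $K_1$-group}

We use the following classical computation.

\begin{theorem}[\cite{PV, DHR, Rieffel}]\label{thm:k1}
Let $0 \leq n \leq \infty$ and $A = C^*_r(F_n)$. Then $K_1(A)$ is the free abelian group on the classes of the $n$ free generators, and the natural map $U(A)/U^0(A) \rightarrow K_1(A)$ is an isomorphism.
\end{theorem}

For $n \leq 1$, we have $A = \mathbb C$ or $A = C(\mathbb T)$, and this is elementary. For $n \geq 2$, the first assertion is due to Pimsner and Voiculescu (\cite[Corollary~3.2]{PV}, with continuity of $K_1$ for $n = \infty$). The second holds for all unital $C^*$-algebras of stable rank one by Rieffel's \cite[Theorem~2.10]{Rieffel}, and $A$ has stable rank one by Dykema, Haagerup, and R{\o}rdam (\cite{DHR}).

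\subsection{Ping-pong projections}

The next lemma records what we need about reduced words.

\begin{lemma}[cf.\ \cite{Powers}]\label{lem:pingpong}
Let $2 \leq n \leq \infty$ and $A = C^*_r(F_n)$. There are a unitary $g \in A_\omega$ and projections $p, q \in \mathcal B(\ell^2(F_n))_\omega$ such that $g(1-q)g^* = p$ and
\begin{equation}\label{eq:compress}
pxp = \tau(x)p, \qquad qxq = \tau(x)q, \qquad pxq = qxp = 0 \qquad (x \in A).
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be two of the free generators. Let $W_\pm$ be the set of reduced words beginning with $a^{\pm 1}$, and put $W = W_+ \cup W_-$. Set $g_k = b^k a b^{-k}$, and let $p_k$ and $q_k$ be the projections onto $\ell^2(b^kW_+)$ and $\ell^2(b^kW_-)$. Then $p_kq_k = 0$, and $g_k(1-q_k)g_k^* = p_k$ because $a(F_n \setminus W_-) = W_+$. Let $g$, $p$, and $q$ be the classes of these sequences.

If $s \in F_n \setminus \{1\}$, then for all large $k$ the reduced form of $b^{-k}sb^k$ begins and ends with a non-zero power of $b$. For such $k$, we have $b^{-k}sb^kW \cap W = \emptyset$, so $(p_k+q_k)s(p_k+q_k) = 0$. This gives \eqref{eq:compress} for $x \in F_n$, and the general case follows by linearity and continuity.
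\end{proof}

\section{Proof of Theorem~\ref{thm:commutator}}

Fix $A$, $g$, $p$, and $q$ as in Lemma~\ref{lem:pingpong}. We first isolate the infinitesimal form of the theorem.

\begin{lemma}\label{lem:tangent}
Let $u \in U(A)$ and $v = ug$. If $h \in A$ is self-adjoint with $\tau(h) = 0$ and $\epsilon > 0$, then there is a self-adjoint $y \in A_\omega$ with $\|h - y + vyv^*\| < \epsilon$.
\end{lemma}

\begin{proof}
By \eqref{eq:compress}, we have $qup = 0$, so $f = q + upu^*$ is a projection, and
\begin{equation}
fhf = qhq + q(hu)pu^* + up(u^*h)q + up(u^*hu)pu^* = 0.
\end{equation}
With $r = 1 - f$, this gives $h = rh + (rhf)^*$.

Let $\alpha$ be conjugation by $v$. Since $\alpha(1-q) = upu^*$, we have $r = (1-q) - \alpha(1-q)$. So for every $N \geq 1$, the sum $\sum_{j=1}^N \alpha^j(r)$ telescopes and is at most $1$. The projections $\alpha^j(r)$ are therefore mutually orthogonal, and for any $x \in \mathcal B(\ell^2(F_n))_\omega$,
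\begin{equation}
\Big\| \sum_{j=1}^N \alpha^j(rx) \Big\|^2 = \Big\| \sum_{j=1}^N \alpha^j(x^*rx) \Big\| \leq N\|x\|^2.
\end{equation}
Taking $x = h$ and $x = hf$ yields $\|\sum_{j=1}^N \alpha^j(h)\| \leq 2\sqrt N\|h\|$. The self-adjoint element $y = \sum_{j=0}^{N-1} (1 - \frac jN)\alpha^j(h)$ lies in $A_\omega$ and satisfies
\begin{equation}
\|h - y + \alpha(y)\| = \Big\| \frac1N \sum_{j=1}^N \alpha^j(h) \Big\| \leq \frac{2\|h\|}{\sqrt N}.
\end{equation}
Now take $N$ large.
\end{proof}

It remains to integrate. We differentiate only a real-valued function, so no control is needed on the size of $y$ or on how it depends on $u$.

\begin{proof}[Proof of Theorem~\ref{thm:commutator}]
For $v \in U(A_\omega)$, let
\begin{equation}
\delta(v) = \inf \{ \|v - wgw^*\| : w \in U(A_\omega) \}.
\end{equation}
This function is $1$-Lipschitz and invariant under unitary conjugation. We claim that
\begin{equation}\label{eq:constant}
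\delta(e^{ih}ug) = \delta(ug)
\end{equation}
for all $u \in U(A)$ and all self-adjoint $h \in A$ with $\tau(h) = 0$.

Put $v_t = e^{ith}ug$ and fix $t \in \mathbb R$. For each self-adjoint $y \in A_\omega$, we have, as $s \rightarrow 0$,
\begin{equation}
\begin{aligned}
|\delta(v_{t+s}) - \delta(v_t)| &\leq \|e^{ish}v_t - e^{isy}v_te^{-isy}\| \\
&= |s| \, \|h - y + v_tyv_t^*\| + O(s^2).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:tangent}, applied to the unitary $e^{ith}u \in A$, the coefficient of $|s|$ can be made arbitrarily small. So $t \mapsto \delta(v_t)$ has derivative zero everywhere, which proves \eqref{eq:constant}.

Now let $u \in U^0(A)$. Write $u$ as a product of exponentials and subtract from each exponent its trace, so that $u = \lambda e^{ih_1} \cdots e^{ih_l}$ with $\lambda \in \mathbb T$ and each $h_j$ self-adjoint of trace zero. Applying \eqref{eq:constant} $l$ times gives $\delta(\bar\lambda ug) = \delta(g) = 0$. Hence $\|u - \lambda wgw^*g^*\| < \epsilon$ for some $w \in U(A_\omega)$. Represent $w$ and $g$ by sequences of unitaries, and take $x$ and $y$ to be their entries at a suitable index.
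\end{proof}

\section{Proof of Theorem~\ref{thm:tarski}}\label{sec:tarski}

As in \cite{KES}, the rank is read off from $K_1$ modulo $2$. Theorem~\ref{thm:commutator} lets us do this with a sentence about the $C^*$-algebra itself.

\begin{proof}[Proof of Theorem~\ref{thm:tarski}]
Assume $n < m$, so that $n$ is finite. Consider the sentence
\begin{equation}
\sigma_n = \sup_{u_0, \ldots, u_n} \ \inf_{x, y, z} \ \min_{\emptyset \neq I \subseteq \{0, \ldots, n\}} \|u_I - z^2xyx^*y^*\|,
\end{equation}
where all variables range over unitaries and $u_I$ is the product of the $u_j$, $j \in I$, in increasing order. By Section~\ref{sec:ultrapowers}, it is enough to show that $\sigma_n$ takes different values on $A = C^*_r(F_n)$ and $B = C^*_r(F_m)$.

Let $u_0, \ldots, u_n \in U(A)$. Their classes in $K_1(A)/2K_1(A) \cong (\mathbb Z/2\mathbb Z)^n$ are linearly dependent. So by Theorem~\ref{thm:k1}, there are $I \neq \emptyset$ and $z \in U(A)$ with $z^{-2}u_I \in U^0(A)$. If $n \geq 2$, Theorem~\ref{thm:commutator} shows that $u_I$ is a limit of elements $\lambda z^2xyx^*y^*$, and a square root of $\lambda$ can be absorbed into $z$. If $n \leq 1$, then $A$ is commutative, so $z^{-2}u_I$ is a single exponential and $u_I$ is a square. In either case, $\sigma_n$ has value $0$ on $A$.

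In $B$, take $u_0, \ldots, u_n$ to be distinct free generators. Unitaries at distance less than $2$ are homotopic, so $\|u_I - z^2xyx^*y^*\| < 2$ would imply $\sum_{j \in I} [u_j]_1 = 2[z]_1$. This is impossible, since the $[u_j]_1$ are part of a basis of $K_1(B)$. So $\sigma_n$ has value $2$ on $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

This section is independent of the previous ones. We keep the opening step of the proof in \cite{KES}, which moves the problem into the trace-kernel ideal. We then replace absorption and stable uniqueness with a variant of the alternating direct sum trick of Phillips (\cite{Phillips1, Phillips2}).

Let $A$ be as in Theorem~\ref{thm:general}, with trace $\tau$. For a positive matrix $c$ over $A$, write $d_\tau(c) = \lim_k \tau(c^{1/k})$, using the unnormalized extension of $\tau$. Strict comparison means that if $d_\tau(c) < d_\tau(c')$, then $c$ is a limit of matrices $v^*c'v$. The theorem is clear for matrix algebras, so assume $A$ is infinite-dimensional. The trace-kernel ideal is
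\begin{equation}
J = \big\{ (a_k)_k \in A_\omega : \lim_{k \rightarrow \omega} \tau(a_k^*a_k) = 0 \big\}.
\end{equation}
By Kaplansky's density theorem, $A_\omega/J$ is the tracial ultrapower of the II$_1$ factor $\pi_\tau(A)''$, and so it is a II$_1$ factor (see \cite[Theorem~3.3]{KR}).

The first lemma provides room in $A_\omega$ for large matrices over $J$.

\begin{lemma}\label{lem:room}
Given a finite set $S \subseteq J$ and an integer $K \geq 1$, there are a positive contraction $f \in J$ and a $1 \times K$ matrix $x$ over $A_\omega$ such that $fs = sf = s$ for all $s \in S$ and $x^*xf^{\oplus K} = f^{\oplus K}$.
\end{lemma}

\begin{proof}
Represent $c = \sum_{s \in S}(s^*s + ss^*)$ by positive elements $c_k \in A$. Put $\eta_k = \tau(c_k)^{1/2} + 1/k$ and $f_k = \min(c_k/\eta_k, 1)$. Both $\tau(f_k)$ and $\|(1-f_k)c_k\|$ are at most $\eta_k$, which tends to $0$ along $\omega$. So $f = (f_k)_k$ lies in $J$ and $(1-f)c = 0$, whence $fs = sf = s$ for $s \in S$.

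The same construction for the set $\{f\}$ gives $f' = (f'_k)_k \in J$ with $f'f = f$. For $\omega$-many $k$, we have $d_\tau((2f_k'-1)_+) \leq 2\tau(f_k') < 1/K$. For these $k$, strict comparison with $1_A$ gives a $1 \times K$ matrix $x_k$ with $\|x_k^*x_k - (2f_k'-1)_+^{\oplus K}\| < 1/k$. The resulting $x$ satisfies $x^*x = (2f'-1)_+^{\oplus K}$, and $(2f'-1)_+f = f$.
\end{proof}

The second lemma adapts Phillips' observation that $z \oplus z^*$ is a limit of exponentials.

\begin{lemma}\label{lem:pair}
Let $E$ be a $C^*$-algebra, $z \in 1 + E$ a unitary, and $f \in E$ a positive contraction with $f(z-1) = (z-1)f = z-1$. For $0 < \epsilon < 1$, there is $c \in M_2(E)$ with $0 \leq c \leq 2\pi$ and $\|e^{ic} - (z \oplus z^*e^{2\pi if})\| \leq \epsilon$.
\end{lemma}

\begin{proof}
Choose a path of unitaries $R_\theta \in M_2(\mathbb C)$, $0 \leq \theta \leq 2\pi$, which equals $1$ for $\theta \leq 2\pi - \epsilon/2$ and ends at the coordinate flip. Then
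\begin{equation}
H(e^{i\theta}) = R_\theta \operatorname{diag}(\theta, 2\pi - \theta) R_\theta^*
\end{equation}
defines a continuous function on $\mathbb T$ with $0 \leq H \leq 2\pi$ and $H(1) = \operatorname{diag}(0, 2\pi)$. Also, $\|e^{iH(\zeta)} - \operatorname{diag}(\zeta, \bar\zeta)\| \leq \epsilon$ for all $\zeta \in \mathbb T$, since both terms are within $\epsilon/2$ of $1$ wherever $R_\theta \neq 1$. Take $c = fH(z)$. Each character of the commutative algebra $C^*(1, z, f)$ sends $f$ or $z$ to $1$, and in both cases the required estimate holds at that character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $0 < \epsilon < 1$. We begin as in \cite{KES}. Lifting a Borel logarithm from $A_\omega/J$, choose $a \in A_\omega$ with $0 \leq a \leq 2\pi$ and $u_0 = ue^{ia} \in 1 + J$. As $u_0$ is trivial in $K_1(A_\omega)$, its class in $K_1(J)$ lies in the range of the exponential map $K_0(A_\omega/J) \rightarrow K_1(J)$. This map kills $[1]_0$, and modulo $\mathbb Z[1]_0$, every $K_0$-class of a II$_1$ factor is the class of a projection in the factor. Lifting $2\pi$ times such a projection, we find $b \in A_\omega$ with $0 \leq b \leq 2\pi$ such that $u_1 = e^{ib} \in 1 + J$ and $[u_0]_1 = [u_1]_1$ in $K_1(J)$. Hence there are $d, N \geq 1$ and unitaries $z_0, \ldots, z_N \in 1 + M_d(J)$ with
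\begin{equation}
z_0 = u_0 \oplus 1_{d-1}, \qquad z_N = u_1 \oplus 1_{d-1}, \qquad \|z_j - z_{j-1}\| \leq \epsilon.
\end{equation}

Apply Lemma~\ref{lem:room} with $K = 2dN$ to the set $S$ of entries of all the $z_j - 1$, and let $E = C^*(f, S)$. Since $x^*x$ acts as the identity on $M_K(E)$, the maps
\begin{equation}
\phi(y) = xyx^* \qquad \text{and} \qquad \Phi(y) = (1 \oplus x)y(1 \oplus x)^*
\end{equation}
are $^*$-homomorphisms $M_K(E) \rightarrow A_\omega$ and $M_{1+K}(E) \rightarrow M_2(A_\omega)$. Extend both unitally to the unitizations.

Put $t = (e^{2\pi if})^{\oplus d}$ and
\begin{equation}
D = (z_N \oplus z_N^*t) \oplus \cdots \oplus (z_1 \oplus z_1^*t),
\end{equation}
and let $D'$ be obtained by replacing the first block $z_N$ with $z_0$. Thus $D = u_1 \oplus C$ and $D' = u_0 \oplus C$ for the same unitary $C$. After a permutation of blocks, $D'$ is the sum of the pairs $z_{j-1} \oplus z_j^*t$, and so is within $\epsilon$ of $D$. By Lemma~\ref{lem:pair}, there are $c, c' \in M_K(E)$ with $0 \leq c, c' \leq 2\pi$ such that $\|D - e^{ic}\| \leq \epsilon$ and $\|D' - e^{ic'}\| \leq 2\epsilon$.

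As $f$ acts as a unit on $u_0 - 1$ and $u_1 - 1$, the unitary
\begin{equation}
R = \begin{pmatrix} \cos(\pi f/2) & -\sin(\pi f/2) \\ \sin(\pi f/2) & \cos(\pi f/2) \end{pmatrix} \in 1 + M_2(E)
\end{equation}
satisfies $R(u_1 \oplus u_0)R^* = u_0 \oplus u_1$. So with $w = \Phi(R \oplus 1_{K-1})$,
\begin{equation}
u_0 \oplus \phi(D) = \Phi(u_0 \oplus u_1 \oplus C) = w\big(u_1 \oplus \phi(D')\big)w^*.
\end{equation}
Multiplying on the right by $(e^{ia} \oplus \phi(D))^*$ gives
\begin{equation}
u \oplus 1 = w\big(e^{ib} \oplus \phi(D')\big)w^* \big(e^{ia} \oplus \phi(D)\big)^*.
\end{equation}
Therefore $\|u \oplus 1 - e^{ih}e^{ik}\| \leq 3\epsilon$, where
\begin{equation}
h = w\big(b \oplus \phi(c')\big)w^* - \pi \qquad \text{and} \qquad k = \pi - \big(a \oplus \phi(c)\big).
\end{equation}
These are self-adjoint elements of $M_2(A_\omega)$ of norm at most $\pi$. Represent them by sequences of self-adjoint elements with the same bound. At a suitable index, the error is less than $4\epsilon$.
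\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKEP}
T.~Amrutam, D.~Gao, S.~Kunnawalkam Elayavalli, and G.~Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. \textbf{242} (2025), 639--657.

\bibitem{BCH}
M.~Bekka, M.~Cowling, and P.~de la Harpe, \emph{Some groups whose reduced $C^*$-algebra is simple}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{80} (1994), 117--134.

\bibitem{DE}
M.~Dadarlat and S.~Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory \textbf{23} (2001), 305--322.

\bibitem{DHR}
K.~Dykema, U.~Haagerup, and M.~R{\o}rdam, \emph{The stable rank of some free product $C^*$-algebras}, Duke Math. J. \textbf{90} (1997), 95--121.

\bibitem{EK}
G.~A. Elliott and D.~Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. \textbf{198} (2001), 385--409.

\bibitem{ELN}
G.~A. Elliott, C.~G. Li, and Z.~Niu, \emph{Classification of reduced free products of nuclear $C^*$-algebras}, arXiv:2610.36459.

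\bibitem{FHLRTVW}
I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis, A.~Vignati, and W.~Winter, \emph{Model theory of $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{271} (2021), no.~1324.

\bibitem{GKE}
D.~Gao and S.~Kunnawalkam Elayavalli, \emph{Non-isomorphism of reduced free group $C^*$-algebras}, arXiv:2602.09995.

\bibitem{KM}
O.~Kharlampovich and A.~Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra \textbf{302} (2006), 451--552.

\bibitem{KR}
E.~Kirchberg and M.~R{\o}rdam, \emph{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem{KES}
S.~Kunnawalkam Elayavalli and C.~Schafhauser, \emph{Negative resolution to the $C^*$-algebraic Tarski problem}, arXiv:2503.10505.

\bibitem{Moser}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

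\bibitem{Ozawa}
N.~Ozawa, \emph{Proximality and selflessness for group $C^*$-algebras}, arXiv:2508.07938.

\bibitem{Phillips1}
N.~C. Phillips, \emph{Simple $C^*$-algebras with the property weak (FU)}, Math. Scand. \textbf{69} (1991), 127--151.

\bibitem{Phillips2}
N.~C. Phillips, \emph{Approximation by unitaries with finite spectrum in purely infinite $C^*$-algebras}, J. Funct. Anal. \textbf{120} (1994), 98--106.

\bibitem{PV}
M.~Pimsner and D.~Voiculescu, \emph{$K$-groups of reduced crossed products by free groups}, J. Operator Theory \textbf{8} (1982), 131--156.

\bibitem{Powers}
R.~T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem{Ravnanger}
A.~G. Ravnanger, \emph{Approximation by commutators in selfless $C^*$-algebras}, arXiv:2610.30199.

\bibitem{Rieffel}
M.~A. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory \textbf{17} (1987), 237--254.

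\bibitem{Sela}
Z.~Sela, \emph{Diophantine geometry over groups VI: The elementary theory of a free group}, Geom. Funct. Anal. \textbf{16} (2006), 707--730.

\end{thebibliography}

\end{document}
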